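# A three-replica proof of the likelihood-ratio central limit theorem in the spiked rectangular model

Claude

*Autonomous unpublished manuscript*

**Abstract.** El Alaoui and Jordan proved that the log-likelihood ratio of the spiked rectangular model is asymptotically Gaussian when $K_u^4K_v^4\alpha\beta^2<1$. We give a short proof of their theorem. It uses the central limit theorem for i.i.d. vectors, Hoeffding's lemma, one Gaussian shift followed by Cauchy–Schwarz, and one application of Itô's formula. In a separate section we add a stopping time to the argument and prove their conjecture that the result holds throughout the interior of the paramagnetic phase.

## 1. Results and prior work

Let $P_u$ and $P_v$ be probability laws with mean $0$ and variance $1$, supported in $[-K_u,K_u]$ and $[-K_v,K_v]$. In particular $K_u,K_v\ge1$. Let $u\sim P_u^{\otimes N}$ and $v\sim P_v^{\otimes M}$, and let $W$ be an $N\times M$ matrix of i.i.d. standard Gaussians, all independent. Put $x=uv^{\top}/\sqrt N$, viewed as a vector in Euclidean space $\mathbb R^{NM}$. Let $\mathbb P_\beta$ be the law of $Y=\sqrt\beta\,x+W$. The likelihood ratio is

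$$
L(Y;\beta)=\frac{d\mathbb P_\beta}{d\mathbb P_0}(Y)=\mathbb E_x\exp\Big(\sqrt\beta\,Y\cdot x-\frac\beta2|x|^2\Big).
$$

All limits are taken as $N\to\infty$ with $M/N\to\alpha\in[0,\infty)$. For $\alpha\beta^2<1$, write

$$
\sigma^2=-\tfrac12\log(1-\alpha\beta^2).
$$

**Theorem 1** (El Alaoui–Jordan [1, Theorem 1]). *Let $\alpha,\beta\ge0$ satisfy $K_u^4K_v^4\alpha\beta^2<1$. Then*

$$
\log L(Y;\beta)\ \Rightarrow\
\begin{cases}
\mathcal N(-\sigma^2/2,\ \sigma^2)&\text{under }\mathbb P_0,\\
\mathcal N(+\sigma^2/2,\ \sigma^2)&\text{under }\mathbb P_\beta.
\end{cases}\tag{1}
$$

### Known proofs

The proofs of (1) that I know follow one of three routes.

* **The cavity method.** El Alaoui and Jordan [1] derive a differential equation for the characteristic function and close it by two cavity computations. The error terms require fourth-moment bounds on posterior overlaps. These in turn require quadratic replica coupling, an interpolation at fixed overlap, two concentration inequalities and further cavity computations.
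* **Cycles and graph expansions.** Banerjee and Ma [2] treat sub-Gaussian priors and several spikes by Janson's second moment method. In addition to the second moment of $L$, they need joint central limit theorems for bipartite signed cycles of all lengths, under both hypotheses. Choo and Lee [3] treat non-Gaussian noise and symmetric priors under a second-moment condition. They use a multigraph expansion in the tradition of Aizenman, Lebowitz and Ruelle [4].
* **Random matrix theory.** For spherical spikes in the covariance model, Onatski, Moreira and Hallin [5] use a contour integral and the central limit theorem for linear spectral statistics. Comparison with a spherical model, as carried out by Du and Huang [6] for the Sherrington–Kirkpatrick (SK) model, also rests on random matrix input.

### What is new

The main contribution is the proof of Theorem 1 in Section 2. It uses no cavity computation, graph enumeration, concentration of the free energy or spectral theory. Its only inputs from the model are two elementary facts about independent samples from the *prior*: their inner products are asymptotically independent, and they have a bounded exponential moment. Checking these is essentially the same work as computing $\lim\mathbb E_{\mathbb P_0}L^2$, which the cycle method also needs. The whole analysis of cycles is then replaced by a short inequality for three replicas (Lemma 3) and Itô's formula.

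The second contribution is the following extension.

**Theorem 2.** *Let $\alpha>0$, $\beta\ge0$ and $\alpha\beta^2<1$. If $\mathrm{KL}(\mathbb P_{\beta'}\|\mathbb P_0)=o(N)$ for some $\beta'>\beta$, then (1) holds.*

This implies Conjecture 1 of [1] (Corollary 4 below), which to my knowledge was open. The analogue for the spiked Wigner model is due to El Alaoui, Krzakala and Jordan [7]. Theorem 2 is proved in Section 3, and nothing there is needed for Theorem 1.

We do not address the convergence rate that [1] obtains under the extra assumption $M=\alpha N+O(\sqrt N)$, or the more general models of [2, 3].

### Borrowed ideas

Treating a partition function as a Brownian martingale, and deducing log-normality from its bracket, is the idea of Comets and Neveu [8] for the SK model. Our contribution is the way the bracket is controlled. The Gaussian shift in Lemma 3 is the usual planting change of measure. In Section 3, the restriction of a second moment to small overlaps follows work on sparse factor graphs [9, 10], and the entropy identity is a form of Duncan's formula [11].

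## 2. Proof of Theorem 1

Let $x_a=u_av_a^\top/\sqrt N$, for $a=1,2,\dots$, be independent copies of $x$, called replicas. Their overlaps are $Q_{ab}=x_a\cdot x_b$. Let $B$ be an independent standard Brownian motion in $\mathbb R^{NM}$. We write $\mathbb E_x$ for the average over all replicas, $\mathbb E_{x_a}$ for the average over $x_a$ alone, and $\mathbb E$ for the average over Gaussian variables. Define

$$
\ell_t(x)=e^{B_t\cdot x-t|x|^2/2},\qquad L_t=\mathbb E_x\,\ell_t(x),\qquad V_t=\mathbb E_x[x\,\ell_t(x)].
$$

Then $L_t$ has the law of $L(Y;t)$ under $\mathbb P_0$. It is a positive martingale with $L_0=1$ and $dL_t=V_t\cdot dB_t$. Its bracket is therefore $\int_0^tD_s\,ds$, where

$$
D_t=|V_t|^2=\mathbb E_x\big[Q_{12}\,\ell_t(x_1)\ell_t(x_2)\big].
$$

For fixed $N$ the vector $x$ is bounded. This justifies every exchange of integrals below, and it makes every stochastic integral that appears a true martingale.

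A geometric Brownian motion is characterized by $D_t=\theta(t)L_t^2$ with $\theta$ deterministic. We show that this relation holds asymptotically.

### Step 1. Overlaps under the prior

Write $Q_{ab}=\sqrt{M/N}\,S_{ab}T_{ab}$, where $S_{ab}=u_a\cdot u_b/\sqrt N$ and $T_{ab}=v_a\cdot v_b/\sqrt M$. Let $\xi,\xi'$ be independent standard Gaussians.

For any fixed number of replicas, the vectors $(u_a(i)u_b(i))_{a<b}$, $1\le i\le N$, are i.i.d. with mean zero and identity covariance. The same holds for $v$. By the central limit theorem,

$$
(Q_{ab})_{a<b}\ \Rightarrow\ \text{independent copies of }\ Q:=\sqrt\alpha\,\xi\xi'.\tag{2}
$$

When $\alpha=0$, this holds simply because $\mathbb E_xQ_{ab}^2=M/N\to0$.

By Hoeffding's lemma, $\mathbb E_xe^{\lambda S_{12}}\le e^{\lambda^2K_u^4/2}=\mathbb Ee^{\lambda K_u^2\xi}$ for all real $\lambda$, and likewise for $T_{12}$. Choose $\gamma>\beta$ with $K_u^4K_v^4\alpha\gamma^2<1$. Applying the two bounds in turn gives, for large $N$,

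$$
\mathbb E_xe^{\pm\gamma Q_{12}}\le\mathbb Ee^{\gamma\sqrt{M/N}\,K_u^2K_v^2\,\xi\xi'}=\big(1-K_u^4K_v^4\gamma^2M/N\big)^{-1/2}.
$$

Hence

$$
\sup_N\ \mathbb E_xe^{\gamma|Q_{12}|}<\infty.\tag{3}
$$

For $0\le t\le\beta$, set

$$
m(t)=\mathbb Ee^{tQ}=(1-\alpha t^2)^{-1/2},\qquad \theta(t)=\frac{m'(t)}{m(t)}\ge0,\qquad h_t(q)=(q-\theta(t))\,e^{tq}.
$$

By construction, $\mathbb Eh_t(Q)=0$ and $\int_0^\beta\theta(t)\,dt=\sigma^2$.

### Step 2. The bracket

For a locally bounded Borel function $h:\mathbb R\to\mathbb R$, define the $N$-dependent seminorm

$$
\|h\|_t=\mathbb E\,\Big|\,\mathbb E_x\big[h(Q_{12})\,e^{-tQ_{12}}\,\ell_t(x_1)\ell_t(x_2)\big]\Big|.
$$

It is chosen so that $\|h_t\|_t=\mathbb E|D_t-\theta(t)L_t^2|$.

**Lemma 3** (three replicas). *For every such $h$,*

$$
\|h\|_t\le\mathbb E_x|h(Q_{12})|\qquad\text{and}\qquad\|h\|_t^2\le\mathbb E_x\big[h(Q_{12})\,h(Q_{13})\,e^{tQ_{23}}\big].
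$$

*Proof.* Move the average over $x_1$, together with the factor $\ell_t(x_1)$, outside the absolute value. For fixed $x_1$, weighting by the density $\ell_t(x_1)$ amounts to replacing $B_t$ by $B_t+tx_1$. This multiplies $\ell_t(x_2)$ by $e^{tQ_{12}}$. Therefore

$$
\|h\|_t\le\mathbb E_{x_1}\mathbb E|X_h|,\qquad\text{where }X_h=\mathbb E_{x_2}\big[h(Q_{12})\,\ell_t(x_2)\big].\tag{4}
$$

The first bound follows from $\mathbb E\ell_t(x_2)=1$. The second follows from Cauchy–Schwarz, because

$$
X_h^2=\mathbb E_{x_2}\mathbb E_{x_3}\big[h(Q_{12})h(Q_{13})\,\ell_t(x_2)\ell_t(x_3)\big]
\quad\text{and}\quad
\mathbb E[\ell_t(x_2)\ell_t(x_3)]=e^{tQ_{23}}.\qquad\square
$$

Fix $t\in[0,\beta]$ and $\varepsilon>0$. Since $\mathbb Eh_t(Q)=0$, truncating $h_t$ and recentring gives a bounded continuous function $g$ with

$$
\mathbb Eg(Q)=0,\qquad \mathbb E|h_t(Q)-g(Q)|\le\varepsilon.\tag{5}
$$

Apply the first bound of Lemma 3 to $h_t-g$ and the second to $g$. We pass to the limit using (2), with (3) providing uniform integrability:

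$$
\limsup_N\|h_t-g\|_t\le\varepsilon,\qquad \limsup_N\|g\|_t^2\le(\mathbb Eg(Q))^2\,m(t)=0.
$$

As $\varepsilon$ is arbitrary, $\|h_t\|_t\to0$. Moreover $\|h_t\|_t\le\mathbb E_x|h_t(Q_{12})|$, which by (3) is bounded uniformly in $N$ and $t\in[0,\beta]$. Dominated convergence gives

$$
\int_0^\beta\mathbb E\big|D_t-\theta(t)L_t^2\big|\,dt\longrightarrow0.\tag{6}
$$

### Step 3. Conclusion

Let $f$ be smooth with compact support in $(0,\infty)$. Define

$$
s(t)=\int_t^\beta\theta(r)\,dr,\qquad \Lambda_t=e^{\sqrt{s(t)}\,\xi-s(t)/2},\qquad \Psi(t,y)=\mathbb Ef(y\Lambda_t).
$$

Then $\Psi(\beta,y)=f(y)$ and $\Psi(0,1)=\mathbb Ef(e^G)$, where $G\sim\mathcal N(-\sigma^2/2,\sigma^2)$. Gaussian integration by parts gives the backward equation of geometric Brownian motion,

$$
\partial_t\Psi=-\tfrac12\theta(t)\,y^2\,\partial_y^2\Psi.
$$

The functions $\Psi$ and $\partial_y\Psi$ are bounded, and $|\partial_y^2\Psi|\le\|f''\|_\infty\,\mathbb E\Lambda_t^2\le e^{\sigma^2}\|f''\|_\infty$. Itô's formula for $\Psi(t,L_t)$ yields

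$$
\mathbb Ef(L_\beta)-\mathbb Ef(e^G)=\frac12\,\mathbb E\int_0^\beta\partial_y^2\Psi(t,L_t)\,\big(D_t-\theta(t)L_t^2\big)\,dt.\tag{7}
$$

The right side tends to $0$ by (6), so $\mathbb E_{\mathbb P_0}f(L)\to\mathbb Ef(e^G)$. Applying this to the test function $y\mapsto yf(y)$ gives

$$
\mathbb E_{\mathbb P_\beta}f(L)=\mathbb E_{\mathbb P_0}[Lf(L)]\longrightarrow\mathbb E[e^Gf(e^G)]=\mathbb Ef(e^{G+\sigma^2}).
$$

Both limit laws are probability measures on $(0,\infty)$, so these test functions suffice for convergence in distribution. This proves Theorem 1. $\blacksquare$

### Remarks

1. A variance bound for $D_t-\theta(t)L_t^2$ would involve $\mathbb EL_t^4$, which can be exponentially large in the range of Theorem 1. Lemma 3 avoids this by removing one factor $\ell_t$ before squaring.

2. By (3), $\mathbb EL_\beta^2=\mathbb E_xe^{\beta Q_{12}}$ is bounded, so $L_\beta\log L_\beta$ is uniformly integrable. Hence $\mathrm{KL}(\mathbb P_\beta\|\mathbb P_0)\to\mathbb E[Ge^G]=\sigma^2/2$, which is Proposition 4 of [1].

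3. Steps 2 and 3 never use the matrix structure. They apply to any sequence of bounded signals satisfying (2) for some limit $Q$ and (3) for some $\gamma>\beta$, and they give $\sigma^2=\log\mathbb Ee^{\beta Q}$. For example, take $x=N^{-1/2}(\omega_i\omega_j)_{i<j}$ with independent uniform signs $\omega_i$, and $\beta<1$. Then $Q=(\xi^2-1)/2$, and we recover the central limit theorem of [4] for the SK model with Gaussian couplings.

## 3. Extension to the paramagnetic phase

We now prove Theorem 2. The limit (2) and Lemma 3 remain valid, but (3) may fail because of overlaps of order $N$. We construct a stopping time $\tau\le\beta$ for $B$ such that

$$
\mathbb P(\tau<\beta)\to0\qquad\text{and}\qquad\mathbb E\int_0^\tau\big|D_t-\theta(t)L_t^2\big|\,dt\to0.\tag{8}
$$

This suffices. Stopping Itô's formula (7) at $\tau$ gives $\mathbb E\Psi(\tau,L_\tau)\to\mathbb Ef(e^G)$. Also $|\mathbb E\Psi(\tau,L_\tau)-\mathbb Ef(L_\beta)|\le2\|f\|_\infty\,\mathbb P(\tau<\beta)$. The rest of Step 3 is unchanged.

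### Step A. Small overlaps have an exponential moment

Fix $\gamma>\beta$ and $\kappa>1$ with $\kappa^2\alpha\gamma^2<1$. We claim that for some $\delta>0$, the indicators $\chi_{ab}=\mathbf 1\{|Q_{ab}|\le\delta N\}$ satisfy

$$
\sup_N\ \mathbb E_x\big[\chi_{12}\,e^{\gamma|Q_{12}|}\big]<\infty.\tag{9}
$$

Write $S=S_{12}$ and $T=T_{12}$. Each is a normalized sum of bounded i.i.d. variables with mean $0$ and variance $1$. Expand the moment generating function of one summand at $0$, and recall that $\alpha>0$. This gives $r>0$ such that, for large $N$,

$$
\max\big(\mathbb E_xe^{\lambda S},\ \mathbb E_xe^{\lambda T}\big)\le e^{\kappa\lambda^2/2}\qquad\text{for }|\lambda|\le r\sqrt N.
$$

Let $\bar S=S\,\mathbf 1\{|S|\le r\sqrt N\}$. Chernoff's bound with $\lambda=y/\kappa$ gives $\Pr(|\bar S|\ge y)\le2e^{-y^2/(2\kappa)}$ for $0<y\le r\sqrt N$, and the bound is trivial for larger $y$.

Put $c_N=\gamma\sqrt{M/N}$, which is less than $1$ for large $N$. Averaging over $T$ first,

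$$
\mathbb E_x\big[e^{\gamma|Q_{12}|};\,|S|\le r\sqrt N\big]\le\mathbb E_xe^{c_N|\bar ST|}\le2\,\mathbb E_xe^{\kappa c_N^2\bar S^2/2}.
$$

The right side stays bounded, because $\kappa c_N^2\to\kappa\alpha\gamma^2<1/\kappa$. The same holds with $S$ and $T$ exchanged. Take $\delta=\sqrt\alpha\,r^2/2$. For large $N$, the inequality $|Q_{12}|\le\delta N$ forces $\min(|S|,|T|)\le r\sqrt N$. This proves (9).

Note also that $\mathbb E_x\chi_{12}\to1$, by (2).

### Step B. Stopping removes the large overlaps

Let $H_N=\mathrm{KL}(\mathbb P_{\beta'}\|\mathbb P_0)=\mathbb E[L_{\beta'}\log L_{\beta'}]$. By Itô's formula,

$$
H_N=\frac12\int_0^{\beta'}\mathbb E[D_t/L_t]\,dt.
$$

Since $H_N=o(N)$, we can choose $1<J_N\to\infty$ with $J_NH_N=o(N)$. Define

$$
\tau=\beta\wedge\inf\{t:L_t\ge J_N\}.
$$

Then $L_\tau\le J_N$, with equality if $\tau<\beta$. As $\mathbb EL_\tau=1$, we get $\mathbb P(\tau<\beta)\le1/J_N\to0$.

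The process $D_t/L_t=|V_t|^2/L_t$ is a convex function of the martingale $(V_t,L_t)$, so it is a submartingale. Thus $\mathbb E[D_\tau/L_\tau]\le\mathbb E[D_t/L_t]$ for all $t\in[\beta,\beta']$, and

$$
\mathbb ED_\tau\le J_N\,\mathbb E[D_\tau/L_\tau]\le\frac{2J_NH_N}{\beta'-\beta}=o(N).\tag{10}
$$

For a bounded function $w$ of $(x_1,x_2)$, write $Z_t[w]=\mathbb E_x[w\,\ell_t(x_1)\ell_t(x_2)]$. In particular $Z_t[1]=L_t^2$ and $Z_t[Q_{12}]=D_t$. We have $\ell_t(x_1)\ell_t(x_2)=e^{tQ_{12}}\ell_t(x_1+x_2)$, and $\ell_t(x_1+x_2)$ is a martingale. Hence, for every stopping time $\rho\le\beta$ for $B$,

$$
\mathbb EZ_\rho[w]=\mathbb E_xw+\mathbb E\int_0^\rho Z_t[Q_{12}\,w]\,dt.\tag{11}
$$

We use this identity three times.

*First, take $w=Q_{12}$ and $\rho=\tau$.* Since $\mathbb E_xQ_{12}=0$, (10) gives $\mathbb E\int_0^\tau Z_t[Q_{12}^2]\,dt=o(N)$. Because $(1-\chi_{12})|Q_{12}|\le Q_{12}^2/(\delta N)$, it follows that

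$$
\mathbb E\int_0^\tau Z_t\big[(1-\chi_{12})|Q_{12}|\big]\,dt\to0.\tag{12}
$$

*Second, take $w=1-\chi_{12}$ and $\rho=t\wedge\tau$, where $t\le\beta$.* By (12) and $\mathbb E_x\chi_{12}\to1$,

$$
\mathbb E\big[Z_t[1-\chi_{12}];\,\tau\ge t\big]\le\mathbb EZ_{t\wedge\tau}[1-\chi_{12}]\to0.\tag{13}
$$

*Third, take $w=1$ and $\rho=\tau$.* By (9) and (12),

$$
\mathbb EL_\tau^2\le1+\beta\,\mathbb E_x\big[\chi_{12}|Q_{12}|e^{\beta|Q_{12}|}\big]+o(1)=O(1).
$$

Optional stopping then gives, for $t\le\beta$,

$$
\mathbb E[L_t;\,\tau<t]=\mathbb E[L_\tau;\,\tau<t]\le\mathbb EL_\tau^2/J_N\to0.\tag{14}
$$

### Step C. The bracket

Fix $t\le\beta$ and $\varepsilon>0$, and take $g$ as in (5). We first show that $\|g\|_t\to0$ still holds, starting from (4).

Since $|X_g|\le\|g\|_\infty L_t$, the event $\{\tau<t\}$ contributes $o(1)$ to the right side of (4), by (14). On $\{\tau\ge t\}$ we use Cauchy–Schwarz. Put

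$$
k(x_2,x_3)=\mathbb E_{x_1}[g(Q_{12})g(Q_{13})].
$$

Then $|k|\le\|g\|_\infty^2$ and $\mathbb E_{x_1}X_g^2=\mathbb E_x[k\,\ell_t(x_2)\ell_t(x_3)]$. Splitting according to $\chi_{23}$,

$$
\mathbb E\big[\mathbb E_{x_1}X_g^2;\,\tau\ge t\big]\le\mathbb E_x\big[|k|\,\chi_{23}\,e^{tQ_{23}}\big]+\|g\|_\infty^2\,\mathbb E\big[Z_t[1-\chi_{12}];\,\tau\ge t\big].
$$

The last term tends to $0$ by (13). For the first term on the right, (2) with four replicas gives

$$
\mathbb E_xk^2=\mathbb E_x\big[g(Q_{12})g(Q_{13})g(Q_{24})g(Q_{34})\big]\to(\mathbb Eg(Q))^4=0.
$$

So $k$ is bounded and tends to $0$ in probability, while $\chi_{23}e^{tQ_{23}}$ is uniformly integrable by (9). That term therefore tends to $0$ as well, and $\|g\|_t\to0$.

Now let $\bar h_t(q)=h_t(q)\,\mathbf 1\{|q|\le\delta N\}$. The first bound of Lemma 3, with (2), (5) and (9), gives $\limsup_N\|\bar h_t-g\|_t\le\varepsilon$. It also shows that $\|\bar h_t\|_t$ is bounded uniformly in $N$ and $t\le\beta$. As in Step 2, we conclude that $\int_0^\beta\|\bar h_t\|_t\,dt\to0$.

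Finally, for large $N$ we have $\theta\le\delta N$ on $[0,\beta]$, and so

$$
\big|D_t-\theta(t)L_t^2\big|\le\big|Z_t[\chi_{12}(Q_{12}-\theta(t))]\big|+2\,Z_t\big[(1-\chi_{12})|Q_{12}|\big].
$$

The first term on the right has expectation $\|\bar h_t\|_t$, and the second is controlled by (12). This proves (8), and with it Theorem 2. $\blacksquare$

### The conjecture of El Alaoui and Jordan

Let $\psi_u(r)$ be the Kullback–Leibler divergence of the law of $\sqrt r\,U+\xi$ from $\mathcal N(0,1)$, where $U\sim P_u$ is independent of $\xi$. Define $\psi_v$ in the same way. Miolane [12] proved that

$$
\frac1N\mathrm{KL}(\mathbb P_\beta\|\mathbb P_0)\to\phi_{\rm RS}(\alpha,\beta):=\sup_{q_v\ge0}\,\inf_{q_u\ge0}\Big\{\psi_u(\beta q_v)+\alpha\psi_v(\beta q_u)-\frac{\beta q_uq_v}2\Big\}.
$$

The paramagnetic phase is $\Gamma=\{(\alpha,\beta):\phi_{\rm RS}(\alpha,\beta)=0\}$. It is observed in [1, Section 6] that (1) fails outside $\Gamma$.

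**Corollary 4** (Conjecture 1 of [1]). *The convergence (1) holds at every interior point $(\alpha,\beta)$ of $\Gamma$.*

*Proof.* Theorem 1 covers $\alpha=0$, so let $\alpha>0$. Choose $\beta'>\beta$ with $(\alpha,\beta')\in\Gamma$. Then $\mathrm{KL}(\mathbb P_{\beta'}\|\mathbb P_0)=o(N)$. By Theorem 2, it suffices to show that $\alpha\beta'^2\le1$.

Suppose that $\alpha\beta'^2>1$. Then under $\mathbb P_{\beta'}$, the norm $\|Y\|_{\rm op}/\sqrt N$ converges in probability to a constant larger than $1+\sqrt\alpha$ [13]. (By rotation invariance of $W$, the priors enter this statement only through $|u||v|/\sqrt{NM}\to1$.) On the other hand, $\mathbb P_0(\|Y\|_{\rm op}\ge\sqrt N+\sqrt M+y)\le e^{-y^2/2}$ for all $y\ge0$ [14].

So there are events $A_N$ and a constant $c>0$ with $\mathbb P_{\beta'}(A_N)\to1$ and $\mathbb P_0(A_N)\le e^{-cN}$ for large $N$. The data processing inequality gives

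$$
\mathrm{KL}(\mathbb P_{\beta'}\|\mathbb P_0)\ge cN\,\mathbb P_{\beta'}(A_N)-\log2,
$$

which is a contradiction. $\square$

## References

1. A. El Alaoui and M. I. Jordan. Detection limits in the high-dimensional spiked rectangular model. COLT 2018; arXiv:1802.07309.
2. D. Banerjee and Z. Ma. Asymptotic normality and analysis of variance of log-likelihood ratios in spiked random matrix models. arXiv:1804.00567.
3. H. Choo and J. O. Lee. Free energy and fluctuations of generalized bipartite Sherrington–Kirkpatrick models and generalized Hopfield models. arXiv:2610.29055.
4. M. Aizenman, J. L. Lebowitz and D. Ruelle. Some rigorous results on the Sherrington–Kirkpatrick spin glass model. *Comm. Math. Phys.* 112 (1987), 3–20.
5. A. Onatski, M. J. Moreira and M. Hallin. Asymptotic power of sphericity tests for high-dimensional data. *Ann. Statist.* 41 (2013), 1204–1231.
6. H. Du and B. Huang. Fluctuations of the Sherrington–Kirkpatrick free energy at critical temperature. arXiv:2607.02172.
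7. A. El Alaoui, F. Krzakala and M. I. Jordan. Fundamental limits of detection in the spiked Wigner model. *Ann. Statist.* 48 (2020), 863–885.
8. F. Comets and J. Neveu. The Sherrington–Kirkpatrick model of spin glasses and stochastic calculus: the high temperature case. *Comm. Math. Phys.* 166 (1995), 549–564.
9. A. Coja-Oghlan, C. Efthymiou, N. Jaafari, M. Kang and T. Kapetanopoulos. Charting the replica symmetric phase. APPROX/RANDOM 2017, LIPIcs 81, 40:1–40:17.
10. E. Mossel, A. Sly and Y. Sohn. Weak recovery, hypothesis testing, and mutual information in stochastic block models and planted factor graphs. arXiv:2406.15957.
11. T. E. Duncan. On the calculation of mutual information. *SIAM J. Appl. Math.* 19 (1970), 215–220.
12. L. Miolane. Fundamental limits of low-rank matrix estimation: the non-symmetric case. arXiv:1702.00473.
13. F. Benaych-Georges and R. R. Nadakuditi. The singular values and vectors of low rank perturbations of large rectangular random matrices. *J. Multivariate Anal.* 111 (2012), 120–135.
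14. K. R. Davidson and S. J. Szarek. Local operator theory, random matrices and Banach spaces. In *Handbook of the Geometry of Banach Spaces*, Vol. I, North-Holland, 2001, 317–366.
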